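# Optimal output consensus without tuning: arbitrary convex costs, regulated agents and switching digraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** A network of dynamical agents must drive its outputs to a common minimizer of a sum of private costs. Each agent measures a subgradient of its own cost, and only at its current output. We give one explicit distributed coordinator, with no parameter to tune, that solves this problem for all finite convex costs whose sum has a minimizer, all uniformly jointly strongly connected digraphs, and all agents equipped with a set-point regulator. With exponential regulators, the same coordinator has rate $O(\log t/\sqrt t)$ in general, $O(\log t/t)$ for locally smooth costs, and an exponential rate if the sum also has local quadratic growth. For stabilizable and detectable linear agents, our condition on the agents is necessary.

## 1. Previous results and what is new

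Agent $i\in\{1,\dots,N\}$ has an output $y_i\in\mathbb R^m$ and a cost $f_i$. All outputs must converge to one minimizer of $f=\frac1N\sum_i f_i$, and the agents' states must stay bounded. In the *real-time gradient* setting, agent $i$ observes only $\nabla f_i(y_i(t))$. The optimizer and the physical dynamics then form a feedback loop.

The main theorem of Tang, Deng and Hong [1, Theorem 6] solves this problem by output feedback, with exponential convergence. It assumes:

- identical minimum-phase linear agents with a vector relative degree;
- a fixed, connected, undirected graph;
- strongly convex costs with globally Lipschitz gradients;
- a gain above a threshold that depends on the costs and the graph.

The strongest related results I know fall into two groups.

**Dynamical agents.**

- Li, Yu, Li and Xie [2] avoid tuning for linear agents with $C_iB_i$ of full row rank. Zhang, Liu, Ji and Wang [3] treat linear agents on unbalanced digraphs. Both assume a fixed graph and strongly convex costs with globally Lipschitz gradients.
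- An and Yang [4] allow differentiable convex costs and general controllable and observable linear agents. They characterize solvability through the reachable steady states.
- Liu, Qin, Hong and Jiang [5] treat nonlinear agents with real-time gradients under small-gain conditions. A 2026 extension with safety constraints [6] still assumes a fixed balanced graph and strongly convex costs with Lipschitz gradients.
- Lin and Ren [7] give an adaptive law for differentiable convex costs. It covers single and double integrators on undirected graphs that are connected at all times.

**No agent dynamics.**

- On time-varying digraphs, subgradient-push [8] has rate $O(\log t/\sqrt t)$ if the subgradients are globally bounded; see also [9]. Push-DIGing [10] converges linearly for smooth, strongly convex problems with a sufficiently small step.
- The parameter-free methods of Chen, Kuruzov and Scutari [11] handle locally smooth costs on fixed undirected graphs.

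**What is new.** Theorem 1 removes all four restrictions of [1] at once, while keeping real-time gradients and output feedback. Convergence needs no smoothness, strict convexity, growth bound or small-gain condition. It also needs no convergence rate for the agents' regulators. The three rates are attained without knowing which regime applies. To my knowledge, the theorem is new even for single integrators.

**Borrowed ideas.** The generator–regulator architecture is from [1]. Push-sum is due to Kempe, Dobra and Gehrke [12], and we combine it with gradient tracking as in [10]. Reducing a gain by accumulated errors is familiar from adaptive low-gain control [13] and AdaGrad [14]. Minimum-consensus on step sizes is used in [11]. The new ingredients are the adaptation law (4)–(5) and its analysis.

## 2. Setting and results

Write $r_+=\max\{r,0\}$. For $u=(u_1,\dots,u_N)$ put $\bar u=\frac1N\sum_i u_i$ and $\|u\|=\sum_i|u_i|$. For $\nu>0$ and locally integrable $\phi\ge0$, let
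$$\mathcal E_\nu[\phi](t)=e^{-\nu t}+\int_0^te^{-\nu(t-\tau)}\phi(\tau)\,d\tau .$$
This function is bounded if $\phi\in L^\infty+L^1$, and integrable if $\phi\in L^1$. It tends to $0$ if $\phi\in L^1$ or $\phi\to0$.

### Assumptions

**(G) Network.** The weight $a_{ij}(t)\ge0$ of the link $j\to i$ is measurable and bounded, and $a_{ii}=0$. There are $T,\delta>0$ such that for every $t\geq 0$ the digraph
$$\mathcal G_t=\Big\{j\to i:\int_t^{t+T}a_{ij}\ge\delta\Big\}$$
is strongly connected.

As usual for push-sum, agent $i$ knows its incoming weights and its total outgoing weight $d_i=\sum_j a_{ji}$. Put
$$(Mu)_i=\sum_ja_{ij}u_j-d_iu_i .$$
The columns of $M(t)$ sum to zero.

**(C) Costs.** The function $f$ is convex, with minimum $f^*$ and a nonempty set $Y^*$ of minimizers. One of the following holds:

- **(C1)** every $f_i:\mathbb R^m\to\mathbb R$ is convex;
- **(C2)** every $f_i$, possibly nonconvex, has a globally Lipschitz gradient.

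Agent $i$ measures some $g_i(t)\in\partial f_i(y_i(t))$, where $\partial f_i=\{\nabla f_i\}$ under (C2). In both cases $f_i$ is locally Lipschitz and $\partial f_i$ is bounded on bounded sets.

**Agents.** Agent $i$, together with its local regulator, is a system
$$\dot x_i=F_i(x_i,z_i),\qquad y_i=h_i(x_i),\tag{1}$$
where $F_i,h_i$ are continuous and $z_i\in\mathbb R^m$ is the reference.

**(A1)** For every bounded continuous reference on an interval $[0,\omega)$, $\omega\le\infty$, every solution of (1) on that interval is bounded. If $\omega=\infty$ and $z_i(t)\to r$, then $y_i(t)\to r$.

The next assumption is used only for rates.

**(A2)** For every bounded, locally absolutely continuous reference on $[0,\infty)$ and every corresponding solution, $y_i$ is locally absolutely continuous and
$$|y_i-z_i|+|\dot y_i|\le C\,\mathcal E_{\mu_i}[\,|\dot z_i|\,]\quad\text{a.e.}$$
The constants $C,\mu_i>0$ may depend on the reference and the solution.

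### The coordinator

For $k\ge e$ let
$$\gamma(k)=\frac1{k\log^2k},\qquad \theta(k)=\sqrt{\log k}.$$
Agent $i$ stores $p_i,q_i\in\mathbb R^m$ and scalars $w_i,\varepsilon_i,k_i$. It sets
$$z_i=p_i/w_i,\qquad s_i=g_i+q_i,\qquad \alpha_i=\gamma(k_i),\tag{2}$$
transmits $(w_i,p_i,s_i,k_i)$, and runs
$$\dot w_i=(Mw)_i,\quad \dot q_i=(Ms)_i,\quad \dot p_i=(Mp)_i-\alpha_is_i,\quad \dot\varepsilon_i=-\alpha_i\varepsilon_i,\tag{3}$$
$$\dot k_i=\sum_ja_{ij}(k_j-k_i)_++\rho_{i1}+\rho_{i2}+\rho_{i3}+\rho_{i4},\tag{4}$$
where
$$\begin{aligned}
\rho_{i1}&=\big((1+|g_i|)\,|y_i-z_i|-\varepsilon_i\big)_+, &\rho_{i2}&=\alpha_i|s_i|,\\
\rho_{i3}&=\big(|g_i|+|q_i|-\theta(k_i)\big)_+, &\rho_{i4}&=e^{-k_i^2}\min\{1,\varepsilon_i^{-\alpha_i}|s_i|\}.
\end{aligned}\tag{5}$$
Initially $w_i=\varepsilon_i=1$, $q_i=0$ and $k_i=e$. The values $p_i(0)$ and $x_i(0)$ are arbitrary.

The main idea is that $\gamma$ is integrable. Anything added to $\dot k_i$ is therefore integrable against $\alpha_i\,dt$, before any bound on the state is known. The terms $\rho_{i1},\rho_{i2},\rho_{i3}$ charge for tracking error, motion and large gradients. The term $\rho_{i4}$ lowers the gain very slowly for as long as convergence is not exponential.

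**Solutions.** For differentiable costs we use Carathéodory solutions. Otherwise we use the standard convexification: the pair $(g_i,\sum_l\rho_{il})$ lies in the convex hull of its values over $\partial f_i(y_i)$.

The resulting differential inclusion has nonempty compact convex values. It is locally bounded, measurable in time and upper semicontinuous in the state. Hence solutions exist, and they continue while the state stays in a compact subset of $\{w_i>0,\ \varepsilon_i>0,\ k_i>1\}$ [15, §7]. The equation for $p_i$ shows that $g_i$ is measurable.

Since $\rho_{i1},\rho_{i2},\rho_{i3}$ are convex in $g_i$, every solution satisfies
$$\dot k_i\ge\sum_ja_{ij}(k_j-k_i)_++\rho_{i1}+\rho_{i2}+\rho_{i3}.\tag{6}$$
For nonsmooth costs, our upper bounds on $\dot k_i$ hold for all subgradients, so they too survive convexification.

### Results

**Theorem 1.** *Assume (G), (C) and (A1). Every maximal solution of (1)–(5) is defined on $[0,\infty)$ and satisfies:*

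**(a)** *The signals $x_i,z_i,w_i,p_i,q_i,\varepsilon_i,\alpha_i$ are bounded. There is $y^\infty\in Y^*$ such that $y_i(t)\to y^\infty$ for all $i$.*

*If (A2) also holds, then for all $i,j$:*

**(b)** $\displaystyle\frac1t\int_0^t\big(f(y_i)-f^*+|y_i-y_j|\big)\,d\tau=O\Big(\frac{\log t}{\sqrt t}\Big).$

**(c)** *If each cost has a Lipschitz gradient near $y^\infty$, then*
$$f(y_i(t))-f^*+|y_i(t)-y_j(t)|^2=O\Big(\frac{\log t}{t}\Big).$$

**(d)** *If, in addition to the hypothesis of (c), $f(y)-f^*\ge c\operatorname{dist}(y,Y^*)^2$ near $y^\infty$ for some $c>0$, then all $k_i$ are bounded and $y_i(t)\to y^\infty$ exponentially.*

**Theorem 2.** *Let $\dot x=Ax+Bu$, $y=Cx$, with $x\in\mathbb R^n$ and $y\in\mathbb R^m$, be stabilizable and detectable. The following are equivalent.*

1. $\operatorname{rank}\begin{bmatrix}A&B\\C&0\end{bmatrix}=n+m$.
2. *Some linear output-feedback regulator makes the agent satisfy (A1) and (A2).*
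3. *For every $r\in\mathbb R^m$, some trajectory has bounded state and $y(t)\to r$.*

Condition 3 is needed for any controller to handle even the costs $f_j(y)=|y-r|^2$. So Theorem 1 covers every network of stabilizable and detectable linear agents for which the problem is solvable for all costs. The rank condition itself is classical in output regulation; compare [4].

For the agents of [1], the matrix $\begin{bmatrix}A-sI&B\\C&0\end{bmatrix}$ is nonsingular whenever $\operatorname{Re}s\ge0$. This gives stabilizability, detectability and condition 1. Theorem 1(d) therefore includes the setting of [1, Theorem 6].

**Scope.** The constants in Theorem 1 depend on the solution and may be large. I do not claim uniform exponential stability. Outside case (d), the counters $k_i$ may diverge, which means that the gains $\alpha_i$ tend to zero. Output constraints, as in [6], are not treated.

## 3. Two network lemmas

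The first lemma is the standard push-sum estimate; compare [8].

**Lemma 3.** *There are $\underline w,\lambda,C>0$ with the following properties. First, $\sum_iw_i=N$ and $w_i\ge\underline w$. Second, if $\dot u=Mu+b$ for $t\ge t_0$, then*
$$\sum_i|u_i(t)-w_i(t)\bar u(t)|\le Ce^{-\lambda(t-t_0)}\|u(t_0)\|+C\int_{t_0}^te^{-\lambda(t-\tau)}\|b(\tau)\|\,d\tau .$$

*Proof.* Let $d\ge d_i(t)$ for all $i,t$, and let $\Phi$ be the transition matrix of $M$. Its columns sum to one. Since $M+dI$ has nonnegative entries, the Peano–Baker series gives the entrywise bound
$$\Phi(t,\tau)\ge e^{-d(t-\tau)}\Big(I+\int_\tau^t(M+dI)\Big).$$
Thus $\Phi(t+T,t)$ is at least $\eta=\min\{1,\delta\}e^{-dT}$ on the diagonal and on the edges of $\mathcal G_t$.

By strong connectivity, the set of nodes reached from a given node grows in each window until it contains all nodes. So every entry of $\Phi(t+NT,t)$ is at least $\eta^N$. With the diagonal bound for $t\le NT$, this gives $w_i\ge\eta^N$. It also shows that $\Phi(t+NT,t)$ contracts zero-sum vectors in $\|\cdot\|$ by the factor $1-N\eta^N$.

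Finally, $\tilde u=u-w\bar u$ solves $\dot{\tilde u}=M\tilde u+(b-w\bar b)$. Both $\tilde u$ and $b-w\bar b$ have zero sum, so variation of constants gives the estimate. ∎

**Lemma 4.** *Let $u_i:[0,\omega)\to[0,U]$ be locally absolutely continuous, with $\dot u_i\ge\sum_ja_{ij}(u_j-u_i)_+$. Then $\max_iu_i-\min_iu_i$ is integrable.*

*Proof.* We may assume $\omega=\infty$. Put $\Delta_i(t)=u_i(t+T)-u_i(t)\ge0$. Then $\int_0^\infty\Delta_i\le TU$.

Let $j\to i$ be an edge of $\mathcal G_t$. By monotonicity, on $[t,t+T]$ we have $u_j-u_i\ge u_j(t)-u_i(t)-\Delta_i(t)$. Hence
$$\Delta_i(t)\ge\delta\big(u_j(t)-u_i(t)-\Delta_i(t)\big)_+ .$$
So $u_j(t)-u_i(t)\le(1+1/\delta)\Delta_i(t)$. Summing along a simple path from a maximizing index to a minimizing index gives
$$\max_iu_i(t)-\min_iu_i(t)\le(1+1/\delta)\sum_i\Delta_i(t).\qquad∎$$

## 4. Proof of Theorem 1(a)

Fix a maximal solution on $[0,\omega)$. The letters $C,c$ denote positive constants that may depend on this solution but not on time. Differential inequalities hold almost everywhere. Put
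$$K=\max_ik_i,\qquad \alpha=\min_i\alpha_i=\gamma(K),\qquad \hat\alpha=\max_i\alpha_i,$$
$$v=\sum_i\alpha_i|s_i|,\qquad Z=\sum_i|z_i-\bar p|,\qquad D=\sum_i|y_i-\bar p| .$$
The counters $k_i$ are nondecreasing, so all gains are nonincreasing. We will use $e^{-k^2}\le k^{-2}\le\gamma(k)\le1$ for $k\ge e$.

Since $\bar q\equiv0$, we have $\bar s=\bar g$. Lemma 3, applied to $p$, gives
$$Z\le C\,\mathcal E_\lambda[v].\tag{7}$$

### Step 1. Estimates that do not depend on the agents or the costs

We claim that, on $[0,\omega)$,
$$\hat\alpha-\alpha\in L^1,\qquad(\alpha_i-\alpha)|s_i|\in L^1,\qquad\alpha(1+|g_i|)\,|y_i-\bar p|\in L^1.\tag{8}$$

Let $\beta(k)=\gamma(k)\theta(k)=1/(k\log^{3/2}k)$. This function is decreasing, $\gamma\le\beta\le1$, and $\int_e^\infty\beta=2$. By (6),
$$\int_0^\omega\beta(k_i)\rho_{il}\,dt\le\int_0^\omega\beta(k_i)\dot k_i\,dt\le2\qquad(l=1,2,3).\tag{9}$$
In particular $\alpha_i\rho_{il}\in L^1$ for these $l$. By the definition of $\rho_{i3}$,
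$$\max\{|g_i|,|s_i|\}\le\theta(k_i)+\rho_{i3}.\tag{10}$$

*Disagreement of the gains.* Define
$$\Psi(k)=\int_e^k-\gamma'(r)\theta(r)\,dr=\int_e^k\frac{\log^{-3/2}r+2\log^{-5/2}r}{r^2}\,dr .$$
This function is bounded, increasing and concave. Concavity gives
$$\Psi'(k_i)(k_j-k_i)_+\ge\big(\Psi(k_j)-\Psi(k_i)\big)_+ .$$
So Lemma 4 applies to $u_i=\Psi(k_i)$, and $\Psi(K)-\Psi(k_i)\in L^1$. Since $\theta\ge1$ is increasing,
$$0\le\alpha_i-\alpha\le(\alpha_i-\alpha)\theta(k_i)\le\Psi(K)-\Psi(k_i).$$
With (9) and (10), this proves the first two claims in (8).

*Disagreement of the outputs.* By (10), $v\le N+\sum_i\alpha_i\rho_{i3}$. So $Z$ is bounded, by (7). As $\beta(K(t))$ is nonincreasing, Fubini's theorem and (9) give
$$\int_0^\omega\beta(K)Z\le C+C\int_0^\omega\beta(K)v\le C+C\sum_i\int_0^\omega\beta(k_i)\rho_{i2}<\infty .$$
By (10) and the definition of $\rho_{i1}$,
$$\alpha(1+|g_i|)\,|z_i-\bar p|\le\big(2\beta(K)+\alpha_i\rho_{i3}\big)Z,$$
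$$\alpha(1+|g_i|)\,|y_i-z_i|\le\alpha_i\rho_{i1}+\alpha_i\varepsilon_i .$$
Both right-hand sides are integrable; for the last term, use $\alpha_i\varepsilon_i=-\dot\varepsilon_i$. This proves (8).

### Step 2. Boundedness and global existence

Averaging (3) gives
$$\dot{\bar p}=-\alpha\bar g+\zeta,\qquad \zeta=-\frac1N\sum_i(\alpha_i-\alpha)s_i\in L^1 .$$
Fix $y^*\in Y^*$ and put $V=|\bar p-y^*|^2$. Then
$$\dot V\le-2\alpha\langle\bar g,\bar p-y^*\rangle+2|\zeta|\sqrt V.\tag{11}$$

Under (C1), the subdifferential sum rule gives $g_i^*\in\partial f_i(y^*)$ with $\sum_ig_i^*=0$. By monotonicity of $\partial f_i$,
$$\begin{aligned}
N\langle\bar g,\bar p-y^*\rangle&=\sum_i\langle g_i-g_i^*,\bar p-y^*\rangle\\
&\ge\sum_i\langle g_i-g_i^*,\bar p-y_i\rangle\ge-C\sum_i(1+|g_i|)\,|y_i-\bar p| .
\end{aligned}$$
Under (C2), we have $|\bar g-\nabla f(\bar p)|\le CD$. Convexity of $f$ gives
$$\langle\bar g,\bar p-y^*\rangle\ge f(\bar p)-f^*-CD\sqrt V.\tag{12}$$

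In both cases (8) and (11) give $\dot V\le b(t)(1+V)$ with $b\in L^1$. By Gronwall's inequality, $\bar p$ is bounded.

Since $Z$ is bounded, so are $z_i$ and $p_i$. By (A1), $x_i$ is bounded, and hence so are $y_i$ and $g_i$. Lemma 3, applied to $\dot q=Mq+Mg$ with $\bar q=0$, bounds $q_i$. In particular,
$$v\le C\hat\alpha.\tag{13}$$

At almost every time, $\dot K=\dot k_i$ for an index $i$ with $k_i=K$. For this index:

- the consensus term in (4) vanishes;
- $\rho_{i2}\le C\alpha$;
- $\rho_{i3}\le(C-\theta(K))_+\le C'\alpha$, because the middle expression is bounded and vanishes for large $K$;
- $\rho_{i4}\le e^{-K^2}\le\alpha$.

Therefore
$$\dot K\le\sum_i\big(C|y_i-z_i|-\varepsilon_i\big)_++C\alpha.\tag{14}$$
So $\dot K$ is bounded. Also $e^{-t}\le\varepsilon_i\le1$ and $\underline w\le w_i\le N$. If $\omega$ were finite, the state would stay in a compact subset of its domain. Hence $\omega=\infty$.

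### Step 3. The gain is not integrable

First, $Z\to0$. If $K$ is bounded, then $v\le\sum_i\dot k_i$ is integrable. If $K\to\infty$, then $\alpha\to0$. In that case (8) and monotonicity give $\hat\alpha\to0$, so $v\to0$ by (13). Either way, (7) gives $Z\to0$.

Now suppose that $\alpha\in L^1$. By (8), $\hat\alpha\in L^1$, so each $\varepsilon_i$ is bounded away from zero. By (13), $\dot{\bar p}\in L^1$. Thus $\bar p$ converges, and so does each $z_i$.

By (A1), $y_i-z_i\to0$. Then (14) gives $\dot K\le C\alpha$ for large $t$. So $K$ is bounded and $\alpha=\gamma(K)$ is bounded away from zero, a contradiction. Hence
$$\int_0^\infty\alpha=\infty.\tag{15}$$

### Step 4. Convergence

Boundedness gives
$$\langle\bar g,\bar p-y^*\rangle\ge f(\bar p)-f^*-CD .$$
Under (C2) this follows from (12). Under (C1), use $\langle g_i,y_i-y^*\rangle\ge f_i(y_i)-f_i(y^*)$, the bound on $g_i$, and the local Lipschitz continuity of $f_i$.

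By (8) and (11),
$$\dot V\le-2\alpha\big(f(\bar p)-f^*\big)+b,\qquad b\in L^1 .$$
Hence $|\bar p-y^*|$ converges for every $y^*\in Y^*$. Using (8) again,
$$\int_0^\infty\alpha\big(f(\bar p)-f^*+D\big)<\infty.\tag{16}$$

By (15) and (16), $\liminf f(\bar p)=f^*$. So $\bar p$ has a cluster point $y^\infty\in Y^*$. Taking $y^*=y^\infty$ shows that $\bar p\to y^\infty$. Since $Z\to0$, we get $z_i\to y^\infty$, and (A1) gives $y_i\to y^\infty$. ∎

## 5. Proof of Theorem 1(b)–(d)

Assume (A2). Differentiating $z_i=p_i/w_i$ gives
$$\dot z_i=\sum_ja_{ij}\frac{w_j}{w_i}(z_j-z_i)-\frac{\alpha_is_i}{w_i},$$
so $|\dot z_i|\le C(Z+v)$.

Choose $0<\mu<\min\{\lambda,\mu_1,\dots,\mu_N\}$ and put $E=\mathcal E_\mu[v]$. Then $E$ is positive and bounded, and
$$\dot E=-\mu E+v,\qquad E(\tau)\le e^{\mu(t-\tau)}E(t)\quad(\tau\le t).\tag{17}$$
Consequently $\mathcal E_\nu[v+E]\le\big(1+\frac1{\nu-\mu}\big)E$ for every $\nu>\mu$. With (7) and (A2), this gives
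$$Z+D+|y_i-z_i|+|\dot y_i|\le CE.\tag{18}$$
Integrating (17) gives
$$\int_\tau^tE\le C+C\int_\tau^tv\qquad(\tau\le t).\tag{19}$$

### Proof of (b)

By (14) and (18), $\dot K\le C(E+\alpha)$. Combining this with (19), (13) and (8), we get a constant $C_0$ such that
$$K(t)-K(\tau)\le C_0+C_0\int_\tau^t\alpha\le C_0+C_0\,t\,\gamma(K(\tau))\qquad(\tau\le t).$$

Suppose $K(t)\ge\max\{2e,4C_0\}$, and choose $\tau$ with $K(\tau)=K(t)/2$. Since $\gamma(K/2)\le8\gamma(K)$, we obtain
$$K(t)\le32C_0\,t\,\alpha(t)\le32C_0\,t .$$
For $t\ge2$ it follows that
$$\frac1{\alpha(t)}=K(t)\log^2K(t)\le C\,t\,\alpha(t)\log^2t .$$
Thus $\alpha(t)\ge c/(\sqrt t\log t)$. This bound is trivial when $K(t)$ is below the threshold.

Finally, $f(y_i)-f^*+|y_i-y_j|\le f(\bar p)-f^*+CD$. Since $\alpha$ is nonincreasing, (16) bounds the average in (b) by $C/(t\alpha(t))=O(\log t/\sqrt t)$. ∎

### Proof of (c) and (d)

Let all gradients be $L$-Lipschitz on the ball of radius $2R$ about $y^\infty$. Choose $t_0$ so that $\bar p$ and all $y_i$ lie within distance $R$ of $y^\infty$ for $t\ge t_0$.

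For such $t$ we have $\dot s=Ms+\dot g$, and $\|\dot g\|\le CE$ by (18). Lemma 3 and (17) give $|s_i-w_i\bar g|\le CE$. Also $|\bar g-\nabla f(\bar p)|\le LD\le CE$. Hence
$$|s_i-w_i\nabla f(\bar p)|\le CE.\tag{20}$$

We distinguish two cases.

**Case 1: $K$ is bounded.** We show that convergence is exponential, which gives both (c) and (d).

Let $K_\infty=\sup K$ and $\kappa=\gamma(K_\infty)^2$. Then
$$\varepsilon_i^{-\alpha_i}=\exp\Big(\alpha_i(t)\int_0^t\alpha_i\Big)\ge e^{\kappa t}.$$
If $t\ge t_0$ and $|s_i(t)|>e^{-\kappa t}$, then $\dot k_i\ge\rho_{i4}\ge e^{-K_\infty^2}$. So the set of such times has finite measure.

Put $\sigma=\|s\|$ and fix $h\in(0,1]$. For every sufficiently large $t$, there is thus some $\tau\in[t-h,t]$ with $\sigma(\tau)\le Ne^{-\kappa\tau}$. We have $\dot\sigma\le C(\sigma+E)$, and $E\le e^\mu E(t)$ on $[\tau,t]$ by (17). Gronwall's inequality gives
$$v(t)\le\sigma(t)\le C_1\big(e^{-\kappa t}+hE(t)\big),$$
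where $C_1$ does not depend on $h$.

Choose $h$ with $C_1h\le\mu/2$. Then $\dot E\le-\frac\mu2E+C_1e^{-\kappa t}$ for large $t$, so $E$ decays exponentially. By (18), so do $|\dot y_i|$ and $|y_i-y^\infty|$.

**Case 2: $K\to\infty$.** We prove the rate in (c). We then show that this case cannot occur under the hypothesis of (d).

By Step 3, $\hat\alpha\to0$. Define
$$a=\frac1N\sum_iw_i\alpha_i,\qquad G=|\nabla f(\bar p)|,\qquad H=G+E,\qquad W=f(\bar p)-f^*+E^2 .$$
Lemma 3 gives $c\hat\alpha\le a\le\hat\alpha$. By (20),
$$|\dot{\bar p}+a\nabla f(\bar p)|\le CaE,\qquad|s_i|\le CH,\qquad v\le CaH.\tag{21}$$
With (17), this gives
$$\dot W\le-aG^2-2\mu E^2+Ca(GE+E^2).$$
Since $a\to0$, Young's inequality yields a time $t_1\ge t_0$ after which
$$\dot W\le-\frac a2G^2-\mu E^2\le-\frac a4H^2.\tag{22}$$
In particular $E^2\in L^1$. Put $\Lambda(t)=1+\int_{t_1}^ta$, so that $\Lambda(t)\le1+t$.

*Decay of $W$.* Convexity gives $f(\bar p)-f^*\le RG$, so $W\le CH$. By (22), $\frac{d}{dt}(1/W)\ge ca$. Therefore
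$$W\le C/\Lambda.\tag{23}$$

*Growth of $K$.* By (8), (16) and $E^2\in L^1$, the function $aW$ is integrable. Multiplying (22) by $\Lambda$ and integrating by parts gives
$$\int_{t_1}^t\Lambda aH^2\le4W(t_1)+4\int_{t_1}^taW\le C .$$
By (19), (21) and the Cauchy–Schwarz inequality, for large $t$,
$$\int_{t_1}^t(E+v)\le C+C\Big(\int_{t_1}^t\Lambda aH^2\Big)^{1/2}\Big(\int_{t_1}^t\frac a\Lambda\Big)^{1/2}\le C\sqrt{\log t}.\tag{24}$$

All $k_i$ tend to infinity, so the terms $\rho_{i3}$ vanish after some time $t_2\ge t_1$. After that time, for an index $i$ with $k_i=K$,
$$\dot K\le C(E+v)+\rho_{i4}\le C(E+v)+e^{-K^2}.\tag{25}$$

Fix a large $t$. Let $\tau$ be the last time in $[t_2,t]$ at which $K(\tau)\le\sqrt{\log t}$, or $\tau=t_2$ if there is none. On $(\tau,t]$ we have $e^{-K^2}\le1/t$. Integrating (25) over this interval and using (24) gives
$$K(t)\le C\sqrt{\log t}.$$

*The rate.* It follows that $\alpha(t)\ge K(t)^{-2}\ge c/\log t$. Since $a\ge\alpha$ and $\alpha$ is nonincreasing, $\Lambda(t)\ge ct/\log t$ for large $t$. By (23), $W=O(\log t/t)$.

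We have $G\le LR$, so the point $\bar p-\nabla f(\bar p)/L$ lies in the ball of radius $2R$. The descent inequality at that point gives
$$G^2\le2L\big(f(\bar p)-f^*\big).\tag{26}$$
By (18) and (26),
$$f(y_i)-f^*+|y_i-y_j|^2\le f(\bar p)-f^*+GD+CD^2\le CW .$$
This proves (c).

*Quadratic growth excludes Case 2.* Assume the hypothesis of (d). For large $t$,
$$f(\bar p)-f^*\le G\operatorname{dist}(\bar p,Y^*)\le CG\sqrt{f(\bar p)-f^*}.$$
Hence $W\le CH^2$, and (22) gives $\dot W\le-caW$. By (26), $H^2\le CW$. Therefore
$$H\le Ce^{-c\Lambda}.$$
By (21), $v\le Cae^{-c\Lambda}$, which is integrable because $\dot\Lambda=a$. So $E$ is integrable too.

Since $a\ge\underline w\alpha_i/N$ and $\varepsilon_i=\exp(-\int_0^t\alpha_i)$, there is $c_1>0$ with
$$|s_i|\le CH\le C\varepsilon_i^{2c_1}.$$
For large $t$ we have $\alpha_i\le c_1$. Monotonicity of $\alpha_i$ gives $\varepsilon_i\le e^{-t\alpha_i}\le e^{-t/k_i^2}$. Thus
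$$\rho_{i4}\le Ce^{-k_i^2}\varepsilon_i^{c_1}\le C\exp\Big(-k_i^2-\frac{c_1t}{k_i^2}\Big)\le Ce^{-2\sqrt{c_1t}},$$
which is integrable. The first inequality in (25) now shows that $K$ is bounded, a contradiction. So Case 1 holds, and (d) follows. ∎

## 6. Agents that satisfy the assumptions

Assumption (A1) allows slowly converging agents, such as $\dot x=-(x-z)^3$, $y=x$. The next proposition gives a criterion for both (A1) and (A2). Its proof is the usual frozen-input comparison.

**Proposition 5.** *Let $F,h,\pi$ be locally Lipschitz, with $F(\pi(r),r)=0$ and $h(\pi(r))=r$ for all $r\in\mathbb R^m$. Suppose that bounded continuous inputs to $\dot x=F(x,z)$ produce bounded states. Suppose also that for each $R$ there are $C_R,\nu>0$ such that solutions of $\dot\xi=F(\xi,r)$ satisfy*
$$|\xi(t)-\pi(r)|\le C_Re^{-\nu t}|\xi(0)-\pi(r)|\qquad\text{whenever }|\xi(0)|,|r|\le R .$$
*Then (A1) and (A2) hold.*

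*Proof.* Take a solution on $[0,\infty)$ with $|x|,|z|\le R$. The function $\phi=|x-\pi(z)|$ is bounded. Choose $S>0$ with $C_Re^{-\nu S}\le\frac12$.

On $[t,t+S]$, compare $x$ with the solution that starts at $x(t)$ and has the constant input $z(t)$. Both stay in a compact set that does not depend on $t$. Gronwall's inequality and the Lipschitz continuity of $\pi$ give
$$\phi(t+S)\le\tfrac12\phi(t)+C\sup_{\tau\in[t,t+S]}|z(\tau)-z(t)|.\tag{27}$$

If $z$ converges, (27) gives $\limsup\phi\le\frac12\limsup\phi$, so $\phi\to0$.

If $z$ is locally absolutely continuous, the supremum in (27) is at most $\int_t^{t+S}|\dot z|$. Iterating (27) then gives $\phi\le C\,\mathcal E_{(\log2)/S}[\,|\dot z|\,]$.

It remains to note that
$$|y-z|=|h(x)-h(\pi(z))|\le C\phi,\qquad|\dot y|\le C|F(x,z)-F(\pi(z),z)|\le C\phi.\qquad∎$$

**Proof of Theorem 2.**

*(1 ⇒ 2).* By the rank condition there are matrices $X,U$ with $AX+BU=0$ and $CX=I$. Choose $P,Q$ so that $A+BP$ and $A+QC$ are Hurwitz. Use the regulator
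$$u=Uz+P(\hat x-Xz),\qquad\dot{\hat x}=A\hat x+Bu+Q(C\hat x-y).$$
In the coordinates $(x,\hat x-x)$, the closed-loop matrix is block triangular with these two Hurwitz blocks. For $z\equiv r$ the equilibrium is $x=\hat x=Xr$, and its output is $r$. Proposition 5 applies.

*(2 ⇒ 3).* Take $z\equiv r$.

*(3 ⇒ 1).* Let $(\xi,\eta)$ be a left null vector of the matrix in condition 1, so that $\xi^{\mathsf T}A+\eta^{\mathsf T}C=0$ and $\xi^{\mathsf T}B=0$. Along the trajectory in condition 3 with $r=\eta$,
$$\frac d{dt}\,\xi^{\mathsf T}x=-\eta^{\mathsf T}y\to-|\eta|^2 .$$
Since $x$ is bounded, $\eta=0$. Then $\xi^{\mathsf T}[A\ \ B]=0$, and stabilizability gives $\xi=0$. ∎
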